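\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\Var{\operatorname{Var}}
\newcommand\tr{\operatorname{tr}}
\newcommand\tp{^{\mathsf t}}
\newcommand\tmu{\widetilde\mu}
\newcommand\eps{\varepsilon}
\newcommand\gL{\Lambda}
\newcommand\gf{\varphi}
\newcommand\cN{\mathcal N}
\newcommand\dd{\,\mathrm d}
\newcommand\asto{\overset{\mathrm{a.s.}}{\longrightarrow}}

\title[Nonlinear P\'olya urns with infinitely many colours]
{A.s.\ limit laws for infinite colour P\'olya urns with nonlinear reinforcement}
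\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study P\'olya urns with colours in $\Z^d$ where a colour with $k$ balls is
drawn with probability proportional to $w(k)$, and a ball is added at a bounded
random offset from it. For $w(k)=k$ the colour distribution is known to be a.s.\
asymptotically normal. We show that for $w(k)=k(\log k)^\beta$ the limit is
normal if and only if $\beta>-1/2$. For $\beta<-1/2$ its density is proportional
to $e^{-\gamma}$, where $\gamma$ is a first passage norm, and for $\beta=-1/2$
it is given by a viscous Hamilton--Jacobi equation. For $w(k)=k^\alpha$ with
$\alpha<1$ there is a compactly supported limit on a polynomial scale. All these
are a.s.\ local limit theorems. For $\alpha>1$ and symmetric offsets, almost all
of the mass is carried by boundedly many colours.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

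P\'olya urns associated with random walks were introduced by Bandyopadhyay and
Thacker \cite{BT1,BT2} and developed by Mailler and Marckert \cite{MM}. In the
version of \cite{J}, the colours are vectors, a uniformly random ball is drawn
and returned, and a ball is added whose colour is the drawn one plus an
independent offset $\eta$. The central result is that after $n$ steps the colour
distribution is asymptotically normal, with mean $m\log n$ and covariance matrix
$\Sigma\log n$, where
\[
 m:=\E\eta,\qquad \Sigma:=\E[\eta\eta\tp].
\]
Janson \cite{J} proved that this holds a.s.\ as soon as $\E|\eta|^2<\infty$, and
Blanc-Renaudie \cite{BR} proved the analogue for stable offsets. For urns with
other replacement kernels see \cite{MV,JMV}.

In all these papers the weight of a colour is linear in its number of balls. The
urn is then a branching process, and its mean is described by a Markov chain.
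Nonlinear weights have been much studied for finitely many colours, see e.g.\
\cite{Davis,LP,CJ,GG}, but we know of no limit theorem for the random walk urn
with such weights. Our purpose is to find out how far the normal law extends
beyond the linear case, and what replaces it.

The model is as follows. The offset $\eta$ has a distribution $p$ with finite
support $\cN\subset\Z^d$, and every point of $\Z^d$ is a sum of elements of
$\cN$. In particular, $\Sigma$ is invertible. The weight function
$w:[0,\infty)\to[0,\infty)$ is nondecreasing, with $w(0)=0<w(1)$. Let $\mu_n(x)$
be the number of balls of colour $x\in\Z^d$ after $n$ steps, starting from any
finite nonempty configuration $\mu_0$. In step $n+1$ we choose the colour $x$
with probability
\[
 w(\mu_n(x))\Big/\sum_{x'}w(\mu_n(x')),
\]
and add a ball of colour $x+\eta_{n+1}$, where $\eta_{n+1}$ is a fresh copy of
$\eta$. Let $\tmu_n$ be $\mu_n$ divided by its total mass.

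Our limit theorems have the local form
\begin{equation}\label{llt}
 \sum_{x\in\Z^d}\Bigl|\tmu_n(x)-a_n^{-d}f\Bigl(\frac{x-m\log n}{a_n}\Bigr)\Bigr|
 \asto0,
\end{equation}
where $a_n\to\infty$ and $f$ is a continuous probability density with at least
exponential decay. This implies a.s.\ weak convergence of the rescaled colour
distribution. It is unaffected if $a_n$ is multiplied by $1+o(1)$ or the centre
is moved by $o(a_n)$.

When $w(k)=O(k)$, the urn in continuous time reaches a distant colour $x$ at
time $\gamma(x)+o(|x|)$, see Lemma \ref{Lshape}. Here $\gamma$ is a
deterministic, possibly asymmetric, norm on $\R^d$ that depends only on $p$
and $w$.

\begin{theorem}\label{Tlog}
Let $\beta\in\R$ and suppose that $w(k)=k(\log k)^\beta$ for all large $k$. Then
\eqref{llt} holds with the following $a_n$ and $f$.
\begin{enumerate}
\item If $\beta>-1/2$, then $a_n=\sqrt{\log n}$ and $f$ is the density of
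$N\bigl(0,\Sigma/(1+\beta)\bigr)$.
\item If $\beta=-1/2$, then $a_n=\sqrt{\log n}$ and $f$ is proportional to
$e^{G}$, where $G$ is the unique continuous viscosity solution on $\R^d$ of
\begin{equation}\label{HJ}
 G=\tr(\Sigma D^2G)+\nabla G\tp\,\Sigma\,\nabla G+z\cdot\nabla G
\end{equation}
with $G(z)=-\gamma(z)+o(|z|)$ as $|z|\to\infty$.
\item If $\beta<-1/2$, then $a_n=(\log n)^{-\beta}$ and $f$ is proportional to
$e^{-\gamma}$.
\end{enumerate}
In particular, the limit is normal if and only if $\beta>-1/2$.
\end{theorem}

\begin{theorem}\label{Tpow}
Suppose that $w(k)=k^\alpha$ for all large $k$.
\begin{enumerate}
\item If $0\le\alpha<1$, then \eqref{llt} holds with
\[
 f(z)=I^{-1}\bigl((1-\alpha)(1-\gamma(z))_+\bigr)^{1/(1-\alpha)},
 \qquad a_n=(n/I)^{\frac{1-\alpha}{1+d(1-\alpha)}},
\]
where $I$ is the constant that makes $\int f=1$.
\item If $\alpha>1$ and $p$ is symmetric, then a.s.
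\begin{equation}\label{loc1}
 \sup_n\sum_x\tmu_n(x)^r<\infty\qquad\text{for every }r>0,
\end{equation}
and
\begin{equation}\label{loc2}
 \Bigl\|\tmu_n-\frac{p*\tmu_n^{\,\alpha}}{\|\tmu_n^{\,\alpha}\|_1}\Bigr\|_1\to0,
\end{equation}
where the powers are taken pointwise.
\end{enumerate}
\end{theorem}

By \eqref{loc1}, for every $\eps>0$ there is a.s.\ a finite $K$ such that, at
all times, the $K$ most frequent colours carry a fraction at least $1-\eps$ of
the balls. Hence no rescaling has a limit with a density. Linear urns can
localise because of an inhomogeneity at the origin \cite{MS,AM}; here the rules
are translation invariant. We do not prove that $\tmu_n$ converges when
$\alpha>1$, see Section \ref{Sopen}. Nothing new is claimed for $w(k)=k$.

\begin{remark}
The threshold $-1/2$ cannot be seen in the covariance $\Sigma/(1+\beta)$, which
is finite down to $\beta=-1$. Heuristically, it arises as follows. A colour $x$
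starts with a delay of about $\gamma(x)$. When the counts are about $e^t$ they
grow at rate $t^\beta$, so the delay costs a factor $\exp(-\gamma(x)t^\beta)$.
This gives a length scale $t^{-\beta}$, which competes with the diffusive scale
$t^{1/2}$. On the other side, Theorem \ref{Tlog}(i) includes $\beta>1$, where
$\sum_k1/w(k)<\infty$ and an urn without offsets ends in monopoly by Rubin's
theorem \cite{Davis}.
\end{remark}

The martingales used in \cite{MM,J} are not available when $w$ is nonlinear. We
write the urn instead as a monotone system of differential equations with random
coefficients, and argue pathwise with the maximum principle. For
$w(k)=k(\log k)^\beta$ and $t=\log n$, the colour distribution formally obeys
\[
 \partial_tu=\tfrac12\tr(\Sigma D^2u)-m\cdot\nabla u+\frac\beta t\,u\log u+\chi_tu,
\]
where $\chi_t$ keeps the mass equal to $1$. This equation has a Galilean
symmetry: if $\omega(t)$ is a multiple of $t^\beta$ and $v'=\omega$, then for
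every $\vartheta\in\R^d$,
\begin{equation}\label{boost}
 u(t,x+v\Sigma\vartheta)\exp\Bigl(\omega\,\vartheta\cdot(x-mt)
 +\tfrac12\omega v\,\vartheta\tp\Sigma\vartheta\Bigr)
\end{equation}
is another solution. The symmetry, and a formal reduction of nearly linear
reaction--diffusion equations to this form, are given by Cherniha and King
\cite{CK}, who also find that the coefficient $\beta=-1/2$ is exceptional for
their transformations. For Gaussian solutions see also \cite{AC}. The main step
in our proof of Theorem \ref{Tlog}(i) shows that the urn is asymptotically
invariant under \eqref{boost}, which forces the limit to be normal. The lattice
does not allow a continuous shift, and we get round this by doubling the
variables, as in the theory of viscosity solutions \cite{CIL}.

Section \ref{Scont} gives the continuous time construction, and Theorem
\ref{Tlog}(i) is proved in Section \ref{Snormal}. The norm $\gamma$ is
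constructed in Section \ref{Sfpp}. Sections \ref{Scone} and \ref{Slap} treat the
cases that involve $\gamma$, and Section \ref{Sloc} treats $\alpha>1$. We end
with open problems.

\section{The urn in continuous time}\label{Scont}

Write $Pg(x):=\sum_yp(y)g(x-y)$ and $R:=\max_{y\in\cN}|y|$. Throughout,
$w(k)=k^\alpha(\log k)^\beta$ for large $k$, with $\alpha=1$ or $\beta=0$, and
$\beta_-:=\max(-\beta,0)$. Let $N_x$, $x\in\Z^d$, be independent Poisson
processes of rate $1$. As in \cite[Chapter 6]{EK}, define
\begin{equation}\label{ZL}
 Z_s(x)=\mu_0(x)+N_x(\gL_s(x)),\qquad
 \gL_s(x)=\int_0^sP[w(Z_r)](x)\dd r
\end{equation}
for $s<\zeta$, where $\zeta\le\infty$ is the limit of the jump times. A ball is
added at $x$ with intensity $P[w(Z_s)](x)$, so the successive states of $Z$ form
the urn process. Put
\[
 n_s:=\sum_xZ_s(x),\qquad W_s:=\sum_xw(Z_s(x)),\qquad
 L_s:=\sum_x\gL_s(x)=\int_0^sW_r\dd r.
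\]
The increments of $L$ between jumps are independent standard exponential
variables. Hence a.s.\ $L_s\sim n_s\to\infty$ as $s\uparrow\zeta$. The
\emph{range} at time $s$ is the finite set where $Z_s+\gL_s>0$. Each of its
points is within distance $R$ of a ball.

The letters $C,c$ denote positive finite constants that may change between
occurrences. They, the implicit constants, and the meaning of ``large'' may
depend on the realization, but not on the time or the site.

\begin{lemma}\label{Lpo}
A.s., for all $s<\zeta$ and all $x$,
\[
 |Z_s(x)-\gL_s(x)|\le\gL_s(x)^{2/3}+C\log^3(2+|x|).
\]
\end{lemma}

\begin{proof}
For integers $k\ge0$ and $A\ge1$, Bernstein's inequality shows that the event
$|N_x(k)-k|>k^{2/3}+A$ has probability at most $2\exp(-c(k^{1/3}+A^{1/2}))$.
With $A=1+\log^3(2+|x|)$ this is summable over $k$ and $x$. Now use the
Borel--Cantelli lemma and the monotonicity of $N_x$.
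\end{proof}

\begin{lemma}\label{Lrange}
The following hold a.s.
\begin{enumerate}
\item If $w(k)=O(k)$, then $\zeta=\infty$ and the range lies in
$\{|x|\le C(1+s)\}$.
\item If $\alpha\ge1$ and $t:=\log L_s$ is large, then the range lies in
$\{|x|\le Ct^{1+\beta_-}\}$, and
\begin{equation}\label{noise}
 |Z_s(x)-\gL_s(x)|\le\gL_s(x)^{2/3}+Ct^3,\qquad \|Z_s-\gL_s\|_1\le L_s^{3/4}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell_s$ be the maximum of $w(Z_s(x))/Z_s(x)$ over the occupied sites, and
let $\sigma_s:=\int_0^s\ell_r\dd r$. The process
$\exp(-e^R\sigma_s)\sum_xe^{|x|}Z_s(x)$, stopped at any jump time, is a
nonnegative supermartingale. By the maximal inequality it is a.s.\ bounded on
$[0,\zeta)$. So the range has radius at most $C(1+\sigma_s)$. In case (i),
$\ell_s$ is bounded and $n_s$ is dominated by a Yule process, and the claim
follows.

In case (ii) the radius is trivially at most $Cn_s$, so Lemma \ref{Lpo} gives
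the first part of \eqref{noise}. The second part follows once the range has size
$O(t^C)$. Since $\partial_sL_s=W_s\ge cL_st^{-\beta_-}$, we have
$s\le Ct^{1+\beta_-}$. Together with (i), this settles the case $\beta<0$.

Let $\beta\ge0$. We have $n_s\le C(1+\sigma_s)^d\max Z_s$ and
$\sigma_s\le Ct(\max Z_s)^\alpha$, so $\max Z_s\ge e^{ct}$. Thus
$M:=\max\gL_s\sim\max Z_s$, and $\ell_s\le Cw(M)/M$. If $Z_s$ is maximal at $x$
and $y\in\cN$, then $\gL(x+y)$ grows at rate at least $cw(M)$ from time $s$ on.
Hence $M$ doubles within time $CM/w(M)$, during which $\sigma$ increases by at
most $C$. Therefore $\sigma_s\le C\log M\le Ct$.
\end{proof}

Apart from Lemma \ref{Lshape}, the remaining arguments are deterministic, and we
fix a realization for which the a.s.\ statements hold. The function $\gL_s$ is
continuous and piecewise linear. All time derivatives below are left
derivatives. Accordingly, we replace $Z$ by its left-continuous version, for
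which the two lemmas still hold.

We often use the following \emph{first contact} argument. To show that a
function stays strictly below a barrier, we consider the first time at which the
two agree at some site. Only finitely many sites will be involved, so this time
exists if the claim fails. At that time the weak inequality holds at the
neighbouring sites, and at the contact site the time derivative of the function
is at least that of the barrier. We then derive a contradiction.

When $\alpha\ge1$ we may use $t=\log L_s$ as the time variable. With
$u_t:=\gL_s/L_s$ and $q_t:=w(Z_s)/W_s$, which are probability distributions,
\eqref{ZL} becomes
\begin{equation}\label{ode}
 \partial_tu_t=Pq_t-u_t .
\end{equation}
If $n$ steps have been made at that time, then by \eqref{noise},
\begin{equation}\label{back}
 \log n=t+o(1),\qquad\|\tmu_n-u_t\|_1=O(e^{-t/4}).
\end{equation}

\section{Proof of Theorem \ref{Tlog}(i)}\label{Snormal}

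Let $\alpha=1$ and $\beta>-1/2$. Fix numbers $\beta_-<\lambda'<\lambda<1/2$, and
put $\kappa:=0.01$ and $\chi_t:=\log(L_st^\beta/W_s)$. We first express $q_t$ in
terms of $u_t$.

\begin{lemma}\label{Lq}
We have $\chi_t=O(t^{-1}\log t)$, and the following hold for large $t$ and
all~$x$.
\begin{enumerate}
\item Let $|\xi|\le2t^\kappa$. Then
\begin{align*}
 u_t(x)\le e^\xi&\implies
   q_t(x)\le\exp\bigl((1+\beta/t)\xi+\chi_t+t^{-3/2}\bigr),\\
 u_t(x)\ge e^\xi&\implies
   q_t(x)\ge\exp\bigl((1+\beta/t)\xi+\chi_t-t^{-3/2}\bigr).
\end{align*}
\item There is $c_0>0$ such that if $V\ge\max(u_t(x),e^{-c_0t})$, then
\[
 q_t(x)\le V\Bigl(1+\frac{\lambda'\log_+(1/V)+C\log t}t\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|\xi|\le t/2$. By \eqref{noise} and the monotonicity of $w$, the inequality
$u_t(x)\le e^\xi$ implies
\begin{equation}\label{wq}
 e^{-\chi_t}q_t(x)=\frac{w(Z_s(x))}{L_st^\beta}
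 \le e^\xi(1+\xi/t)^\beta\bigl(1+O(e^{-t/6})\bigr).
\end{equation}
The same holds with both inequalities reversed. The range has size $O(t^C)$. So
if $K$ is a large constant, the sites with $u_t\le t^{-K}$ contribute
$O(t^{-1})$ to the sums of $u_t$ and of $e^{-\chi_t}q_t$. At the other sites,
$e^{-\chi_t}q_t=u_t(1+O(t^{-1}\log t))$. Summing gives the bound on $\chi_t$.

Part (i) now follows from \eqref{wq} and its reverse. Part (ii) is trivial if
$V>1$. Otherwise it follows from \eqref{wq} with $\xi=\log V$, because
$(1-r)^\beta\le1+\lambda'r$ for $0\le r\le c_0$ when $c_0$ is small.
\end{proof}

The next lemma locates the mass up to logarithmic factors. It is here that
$\lambda<1/2$ is essential.

\begin{lemma}\label{Ltail}
Let $\delta:=(1-2\lambda)/4$. For large $T$ and all $x$,
\[
 \log u_T(x)\le C\log^2T-c\min\bigl(|x-mT|^2/T,\;T^\delta\bigr).
\]
\end{lemma}

\begin{proof}
Fix a unit vector $\nu$ and $K\in[0,T^{\delta/2}]$. For
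$T_0:=T^{1/3}\le t\le T$ define
\begin{gather*}
 \theta(t):=KT^{-1/2}(T/t)^\lambda\nu,\qquad
 A(t):=C_1\int_{T_0}^t\Bigl(|\theta(r)|^2+\frac{\log r}r\Bigr)\dd r,\\
 \gf(t,x):=K(T/t)^\lambda-\theta(t)\cdot(x-mt)+A(t),\qquad
 \psi(t):=-T^\delta(T/t)^\lambda+A(t),
\end{gather*}
and $V:=e^\gf+e^\psi$, where $C_1$ is a large constant. Then
$|\theta|\le T^{-1/6}$. Also $V\ge e^{-c_0t}$, since $\delta<(1-2\lambda)/3$. We
claim that $u_t<V$.

At time $T_0$ the range lies in $\{|x-mT_0|\le\sqrt T\}$ by Lemma \ref{Lrange},
and there $\gf\ge0$. So the claim holds at $T_0$. At a first contact $(t,x)$ we
have $V=u_t(x)\le1$, and thus $\gf,\psi\le0$. As $A\ge0$, it follows that
\[
 \partial_tV\ge e^\gf\Bigl(\theta\cdot m+\frac{\lambda|\gf|}t+A'\Bigr)
 +e^\psi\Bigl(\frac{\lambda|\psi|}t+A'\Bigr).
\]
On the other hand, Lemma \ref{Lq}(ii) gives, for $y\in\cN$,
\[
 q_t(x-y)\le e^{\gf+\theta\cdot y}\Bigl(1+\frac{\lambda'|\gf|+C\log t}t\Bigr)
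 +e^\psi\Bigl(1+\frac{\lambda'|\psi|+C\log t}t\Bigr).
\]
Since $\sum_yp(y)e^{\theta\cdot y}=1+\theta\cdot m+O(|\theta|^2)$, \eqref{ode}
yields
\[
 \partial_tu_t(x)\le
 e^\gf\Bigl(\theta\cdot m+C|\theta|^2+\frac{\lambda|\gf|+C\log t}t\Bigr)
 +e^\psi\,\frac{\lambda|\psi|+C\log t}t,
\]
with $C$ independent of $C_1$. For $C_1>C$ this is less than $\partial_tV$, a
contradiction. The claim follows.

Because $2\lambda<1$, we have $A(T)\le C(K^2+\log^2T)$. Put $r:=|x-mT|/\sqrt T$
and take $\nu$ in the direction of $x-mT$. Then
\[
 u_T(x)\le e^{C(K^2+\log^2T)}\bigl(e^{K-Kr}+e^{-T^\delta}\bigr).
\]
Choose $K=c_1\min(r,T^{\delta/2})$ with $c_1>0$ small.
\end{proof}

We also need a rough smoothness estimate.

\begin{lemma}\label{Llip}
If $t$ is large and $0\le D\le t^\kappa/4$, then $h:=\log(u_t+e^{-D})$ satisfies
\[
 |h(x)-h(x')|\le Ct^{-0.3}|x-x'|,\qquad x,x'\in\Z^d.
\]
\end{lemma}

\begin{proof}
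Let $\Delta:=t^{2/3}$. For $r\in[t-\Delta,t]$, Lemma \ref{Lq}(i) gives
$|q_r-u_r|\le\rho u_r+2e^{-t^\kappa}$ with $\rho:=Ct^{\kappa-1}$. Note that
$\rho\Delta=O(t^{-0.32})$. By \eqref{ode} and Duhamel's formula,
\[
 Q_-u_{t-\Delta}-4\Delta e^{-t^\kappa}\le u_t
 \le Q_+u_{t-\Delta}+4\Delta e^{-t^\kappa},\qquad
 Q_\pm:=e^{\Delta((1\pm\rho)P-1)}.
\]
Summing over vectors $k=(k_z)_{z\in\cN}$ of nonnegative integers, we have
\[
 Q_\pm g(x)=\sum_k\pi_\pm(k)\,g\Bigl(x-\sum_zk_zz\Bigr),\qquad
 \pi_\pm(k):=e^{-\Delta}\prod_z\frac{(\Delta(1\pm\rho)p(z))^{k_z}}{k_z!}.
\]
Fix $y\in\cN$, and let $k'$ be $k$ with $k_y$ increased by $1$. The term $k$ of
$Q_+g(x-y)$ and the term $k'$ of $Q_-g(x)$ involve the same value of $g$. If
$k_z\le\Delta p(z)(1+t^{-0.31})$ for all $z$, then
\[
 \frac{\pi_+(k)}{\pi_-(k')}=\Bigl(\frac{1+\rho}{1-\rho}\Bigr)^{\sum_zk_z}
 \frac{k_y+1}{\Delta(1-\rho)p(y)}\le1+t^{-0.3}.
\]
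By the Poisson tail bound, the other $k$ have total $\pi_+$-weight at most
$C\exp(-c\Delta t^{-0.62})\le e^{-t^\kappa}$. Consequently,
\[
 u_t(x-y)\le(1+t^{-0.3})u_t(x)+e^{-t^\kappa/2},
\]
and so $h(x-y)\le h(x)+t^{-0.3}$. The lemma follows, since every $x\in\Z^d$ is a
sum of at most $C|x|$ elements of $\cN$.
\end{proof}

We come to the main step, the comparison of $u$ with its transform
\eqref{boost}. Put
\[
 B_T:=\{x\in\Z^d:|x-mT|\le\sqrt T\log^2T\},\qquad
 Q_T(x):=\frac{1+\beta}{2T}(x-mT)\tp\Sigma^{-1}(x-mT).
\]

\begin{lemma}\label{Lmain}
As $T\to\infty$, uniformly for $x,x'\in B_T$,
\[
 \log u_T(x)+Q_T(x)\le\log\bigl(u_T(x')+e^{-\log^8T}\bigr)+Q_T(x')+o(1).
\]
\end{lemma}

\begin{proof}
Fix $\eps>0$, sufficiently small in terms of $\beta$ and $\lambda$. We write
$X\lesssim Y$ if $|X|\le T^{C_2\eps}Y$ for large $T$, with $C_2$ depending only
on $\beta$. Let $T_0:=T^{1-\eps}$ and $a:=T^{0.27}$, and fix $\vartheta\in\R^d$
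with $|\vartheta|\le T^{-1/2}\log^3T$. For $T_0\le t\le T$ define
\begin{gather*}
 \omega(t):=(t/T)^\beta,\qquad v(t):=\int_{T_0}^t\omega(r)\dd r,\qquad
 \theta(t):=\omega(t)\vartheta,\\
 D(t):=(T/t)^\lambda\log^8T,\qquad
 g:=\log u_t,\qquad h:=\log(u_t+e^{-D}).
\end{gather*}
On the set of $(t,x,x')\in[T_0,T]\times\Z^d\times\Z^d$ with
$|x-mt|\le T^{1/2+\delta/4}$, consider
\[
 \Psi:=\frac{g(x)-h(x')}\omega+\vartheta\cdot(x-mt)
 -\frac v2\,\vartheta\tp\Sigma\vartheta
 -\frac{|x-x'-v\Sigma\vartheta|^2}{2a^2}.
\]
We shall show that for large $T$, uniformly in $\vartheta$,
\begin{equation}\label{claim}
 \Psi<T^{-\eps/5}+(t-T_0)T^{-1.01}.
\end{equation}

\smallskip\noindent\emph{Step 1: points where $\Psi\ge0$.}
At such a point, $g(x)\ge-D-|\theta||x-mt|$. In our domain
$|x-mt|^2/t\le t^\delta$, so Lemma \ref{Ltail} gives
\begin{equation}\label{where}
 |x-mt|\le C\bigl(\sqrt{tD}+t|\theta|\bigr)\le C\sqrt T\,(t/T)^{1/4}\log^4T.
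\end{equation}
The point is therefore far from the boundary $|x-mt|=T^{1/2+\delta/4}$. Put
$k:=\omega a^{-2}(x-x'-v\Sigma\vartheta)$. As $g\le0$ and $h\ge-D$, the
inequality $\Psi\ge0$ also gives $a^2|k|^2/(2\omega)\le D+|\theta||x-mt|$. Thus
\begin{equation}\label{sizes}
 g(x)\lesssim1,\qquad h(x')\lesssim1,\qquad k\lesssim a^{-1},\qquad
 \theta\lesssim T^{-1/2}.
\end{equation}

\smallskip\noindent\emph{Step 2: the initial time.}
At $t=T_0$ we have $v=0$, and $g(x)-h(x')\le CT_0^{-0.3}|x-x'|$ by Lemma
\ref{Llip}. Where $\Psi\ge0$, we maximize over $|x-x'|$ and use \eqref{where} to
obtain
\[
 \Psi\le Ca^2T_0^{-0.6}\omega(T_0)^{-2}+CT^{-\eps/4}\log^7T<T^{-\eps/5}.
\]
So \eqref{claim} holds at $T_0$.

\smallskip\noindent\emph{Step 3: a differential inequality for $h$.}
Let $F(U):=\exp(\chi_t-t^{-3/2})U^{1+\beta/t}$. By Lemma \ref{Lq}(i),
$q_t\ge F(u_t)$ where $u_t\ge e^{-t^\kappa}$. Elsewhere $F(u_t)\le e^{-D}/t$.
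Moreover, for $0\le U\le1$,
\[
 F(U+e^{-D})-F(U)\le e^{-D}\Bigl(1+\frac{\lambda'D+C\log t}t\Bigr).
\]
For $\beta\ge0$ this follows from the mean value theorem. For $\beta<0$ the left
side is at most $F(e^{-D})$, by concavity, which again gives the bound. Since
$-D'=\lambda D/t$ and $D\ge\log^8T$, \eqref{ode} now yields
\begin{equation}\label{super}
 e^h(1+\partial_th)=Pq_t+e^{-D}(1+\lambda D/t)\ge P[F(e^h)].
\end{equation}

\smallskip\noindent\emph{Step 4: first contact.}
Suppose that equality in \eqref{claim} first occurs at $(t,x,x')$. Then $t>T_0$,
Step 1 applies, and $\partial_t\Psi\ge T^{-1.01}$. For $y\in\cN$, the value of
$\Psi$ does not increase if $(x,x')$ is replaced by $(x-y,x')$, $(x,x'-y)$ or
$(x-y,x'-y)$. These three facts read
\begin{align*}
 g(x-y)-g(x)-\theta\cdot y&\le-k\cdot y+\omega|y|^2/(2a^2),\\
 h(x'-y)-h(x')&\ge-k\cdot y-\omega|y|^2/(2a^2),\\
 g(x-y)-g(x)-\theta\cdot y&\le h(x'-y)-h(x').
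\end{align*}
Hence there are real numbers $\xi_y$ with
\[
 g(x-y)\le g(x)+\xi_y+\theta\cdot y,\qquad h(x'-y)\ge h(x')+\xi_y,\qquad
 \xi_y+k\cdot y\lesssim a^{-2}.
\]
In particular $\xi_y\lesssim a^{-1}$. We apply Lemma \ref{Lq}(i) and \eqref{ode}
to $g$, and \eqref{super} to $h$. In expanding the exponentials, a product of a
term $\lesssim T^{-1}$ and a term $\lesssim a^{-1}$ is $O(T^{-1.2})$. Thus, by
\eqref{sizes},
\begin{align*}
 1+\partial_tg(x)&\le\sum_yp(y)e^{\xi_y+\theta\cdot y}
   +\frac\beta tg(x)+\chi_t+O(T^{-1.2}),\\
 1+\partial_th(x')&\ge\sum_yp(y)e^{\xi_y}
   +\frac\beta th(x')+\chi_t+O(T^{-1.2}).
\end{align*}
The unknown term $\chi_t$ cancels on subtraction. Since $\omega'=\beta\omega/t$,
\begin{align*}
 \omega\,\partial_t\frac{g(x)-h(x')}\omega
 &\le\sum_yp(y)e^{\xi_y}\bigl(e^{\theta\cdot y}-1\bigr)+O(T^{-1.2})\\
 &=\theta\cdot m+\tfrac12\theta\tp\Sigma\theta-k\tp\Sigma\theta+O(T^{-1.03}).
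\end{align*}
In the last line we used $e^{\xi_y}-1+k\cdot y\lesssim a^{-2}$ and
$|\theta|a^{-2}\lesssim T^{-1.04}$. The time derivative of the other three terms
of $\Psi$, multiplied by $\omega$, is exactly
\[
 -\theta\cdot m-\tfrac12\theta\tp\Sigma\theta+k\tp\Sigma\theta .
\]
Hence $\partial_t\Psi\le T^{-1.02}$, a contradiction. This proves \eqref{claim}.

\smallskip\noindent\emph{Step 5: conclusion.}
We have $v(T)=T(1-T^{-\eps(1+\beta)})/(1+\beta)$. Given $x,x'\in B_T$, the
choice $\vartheta:=\Sigma^{-1}(x-x')/v(T)$ is therefore allowed. At time $T$ the
last term of $\Psi$ then vanishes, and the two middle terms add up to
\[
 \frac{T}{(1+\beta)v(T)}\bigl(Q_T(x)-Q_T(x')\bigr)=Q_T(x)-Q_T(x')+o(1).
\]
So the lemma is \eqref{claim} with $t=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tlog}(i)]
By Lemmas \ref{Lrange} and \ref{Ltail}, $u_T(B_T)\to1$. Thus
$\log u_T(x)\ge-C\log T$ for some $x\in B_T$. With this $x$, Lemma \ref{Lmain}
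shows that $u_T(x')+e^{-\log^8T}\ge e^{-C\log^4T}$ for all $x'\in B_T$. The term
$e^{-\log^8T}$ can therefore be omitted from the lemma. Exchanging $x$ and $x'$,
we find
\[
 u_T(x)=(1+o(1))\,c_Te^{-Q_T(x)}\qquad\text{uniformly on }B_T,
\]
for some $c_T>0$. Summation over $B_T$ gives
$c_T\sim\det(2\pi T\Sigma/(1+\beta))^{-1/2}$. Now \eqref{llt} follows from
\eqref{back}.
\end{proof}

\section{First passage times}\label{Sfpp}

In Sections \ref{Sfpp}--\ref{Slap} we have $w(k)=O(k)$ and use the original time
$s$. Let $\tau(x)$ be the time at which the colour $x$ first appears. Shape
theorems like the next one go back to Richardson \cite{Rich}; see \cite{Bez} for
birth processes in continuous space. We include a proof by the second moment
argument of Kesten and Hammersley \cite{Ham}.

\begin{lemma}\label{Lshape}
There is a convex, positively homogeneous function $\gamma$ on $\R^d$, positive
except at $0$ and depending only on $p$ and $w$, such that a.s.\
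$\tau(x)=\gamma(x)+o(|x|)$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
Let $\tau^\circ$ denote the passage times when we start with one ball at $0$.
The intensities are nondecreasing in the configuration, so ordered
configurations can be coupled to remain ordered. Discard at time $\tau(x)$ all
balls but one at $x$. We see that, given the past, $(\tau(x')-\tau(x))_+$ is
stochastically dominated by $\tau^\circ(x'-x)$. By following a fixed path,
$\tau^\circ(x)$ is in turn dominated by a sum of $O(|x|)$ independent
exponential variables of a fixed rate. The Borel--Cantelli lemma gives a.s.
\begin{equation}\label{taulip}
 |\tau(x')-\tau(x)|\le C|x'-x|+C\log(2+|x|+|x'|),\qquad x,x'\in\Z^d.
\end{equation}
Furthermore, $\E\tau^\circ(x)$ is subadditive and $O(|x|)$. So
$\gamma(x):=\lim_k\E\tau^\circ(kx)/k$ exists, and extends to a Lipschitz,
subadditive and positively homogeneous function on $\R^d$. The same domination
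gives
\[
 \E\tau^\circ(2x)^2\le2\E\tau^\circ(x)^2+2(\E\tau^\circ(x))^2
 =4\E\tau^\circ(x)^2-2\Var\tau^\circ(x).
\]
By telescoping, $\sum_j\Var(2^{-j}\tau^\circ(2^jx))<\infty$. Hence
$2^{-j}\tau^\circ(2^jx)\to\gamma(x)$ a.s., for every $x\in\Z^d$. For any $K$,
every large $x'$ is within $\sqrt d\,|x'|/K$ of a point $2^jx$ with
$|x|\le2K+\sqrt d$. With \eqref{taulip}, this proves
$\tau^\circ(x')=\gamma(x')+o(|x'|)$. Lemma \ref{Lrange}(i) shows that
$\gamma(x)>0$ for $x\ne0$.

For general $\mu_0$, the upper bound on $\tau$ follows by keeping only one of
the initial balls. For the lower bound, note that the process started from one
ball at $0$ dominates $\mu_0$ at time $1$ with positive probability. Conditioned
on this event, it can be coupled with the process started from $\mu_0$ so that
$\tau^\circ\le\tau+1$.
\end{proof}

The quantity $\gL_s(x)$ vanishes until some site of $x-\cN$ is occupied, and it
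grows at rate at least $w(1)$ when all of them are. So for each $\eps>0$ there
is $C_\eps$ such that, for all $s$ and $x$,
\begin{gather}
 \gL_s(x)>0\implies s\ge(1-\eps)\gamma(x)-C_\eps,\label{f1}\\
 \gL_s(x)\ge w(1)\bigl(s-(1+\eps)\gamma(x)-C_\eps\bigr).\label{f2}
\end{gather}
These will serve as boundary conditions for the barriers below.

\section{Proof of Theorem \ref{Tpow}(i)}\label{Scone}

Let $0\le\alpha<1$ and $B(\sigma):=((1-\alpha)\sigma_+)^{1/(1-\alpha)}$, so that
$B'=B^\alpha$ on $(0,\infty)$. Fix a small $\eps>0$, let $S$ be large, and
consider $0\le s\le S$. The range lies in $\{|x|\le CS\}$. So by Lemma
\ref{Lpo}, if $V\ge c\eps S$, then $\gL_s(x)\le V$ implies
$w(Z_s(x))\le(1+o(1))V^\alpha$, and likewise with both inequalities reversed.
Put $\sigma_\pm:=s-\gamma(x)\pm\eps S$. We claim that
\[
 \gL_s(x)<B((1+\eps)\sigma_+)\ \text{ if }\gL_s(x)>0,\qquad
 \gL_s(x)>B((1-\eps)\sigma_-)\ \text{ if }\sigma_-\ge0,
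\]
where $\sigma_+$ now means the quantity just defined.

Use \eqref{f1}--\eqref{f2} with $\eps/5$ in place of $\eps$. If $\gL_s(x)>0$,
then $\sigma_+\ge\eps S/2$. Since $\gamma$ is Lipschitz, at a first contact with
the upper barrier we get $\gL_s(x-y)\le(1+o(1))\gL_s(x)$ for $y\in\cN$. Thus
$\partial_s\gL_s(x)\le(1+o(1))\gL_s(x)^\alpha$, whereas the barrier has
derivative $(1+\eps)\gL_s(x)^\alpha$. This is a contradiction.

If $\sigma_-\ge0$, then $\gL_s(x)\ge c\eps S$. So at a first contact with the
lower barrier, $\sigma_-$ is large and the neighbouring sites also have
$\sigma_-\ge0$. Then $\gL_s(x-y)\ge(1-o(1))\gL_s(x)$, and
$\partial_s\gL_s(x)\ge(1-o(1))\gL_s(x)^\alpha$. This is again a contradiction,
and the claim follows.

As $\eps$ is arbitrary, the claim and Lemma \ref{Lpo} give
\[
 Z_S(x)=S^{1/(1-\alpha)}\bigl(B(1-\gamma(x/S))+o(1)\bigr)
\]
uniformly in $x$. Summing over $|x|\le CS$ yields $n_S\sim IS^{d+1/(1-\alpha)}$,
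and \eqref{llt} follows. The centring is immaterial, since $\log n=o(a_n)$.
\qed

\section{Proof of Theorem \ref{Tlog}(ii) and (iii)}\label{Slap}

Let $\alpha=1$ and $b:=-\beta\ge1/2$. For large $T$ put
\[
 S:=\frac{T^{1+b}}{1+b},\qquad a:=T^b,\qquad z:=\frac{x-mT}a,\qquad
 e_T:=\frac1a\int_1^{2T}(k^{-b}+k^{-1})\dd k.
\]
Note that $e_T\to0$ if $b>1/2$, while $e_T$ is bounded if $b=1/2$.

\begin{lemma}\label{Lbar}
For every $\eps\in(0,1/2)$ there is $C_\eps$ such that, for large $T$,
\begin{equation}\label{bar1}
 \bigl|\log\gL_S(x)-T+\gamma(z)\bigr|\le\eps\gamma(z)+6\eps+C_\eps e_T
 \qquad\text{if }|z|\le\log T.
\end{equation}
Moreover, for large $T$ and all $x$,
\begin{equation}\label{bar2}
 \log\gL_S(x)-T\le C-c|z|.
\end{equation}
\end{lemma}

\begin{proof}
By mollification, choose a smooth $\gamma_\eps$ with
$|\gamma_\eps-\gamma|\le\eps$ and with bounded first and second derivatives. Let
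$h_0:=\frac14\log T$, let $K$ be a large constant, and define
\begin{align*}
 \gf_\pm(x)&:=a\bigl((1\mp\eps)\gamma_\eps(x/a)\mp3\eps\bigr),\\
 \Phi_\pm(h)&:=\int_{h_0}^h\bigl(k^b\mp K(k^{-b}+k^{-1})\bigr)\dd k .
\end{align*}
For $0\le s\le S$ and $x\in\R^d$ with $s\ge\gf_\pm(x-mh_0)$, define
$H=H_\pm(s,x)\ge h_0$ by
\begin{equation}\label{H}
 \Phi_\pm(H)+\gf_\pm(x-mH)=s.
\end{equation}
The derivative of the left side with respect to $H$ is
$J:=\Phi_\pm'(H)-m\cdot\nabla\gf_\pm=H^b+O(1)$. So $H$ is well defined and
smooth, and $H\le2T$. Until $K$ is fixed, the implicit constants may depend on
$\eps$ but not on $K$, provided $T$ is large in terms of $K$. We have
$D^2\gf_\pm=O(1/a)=O(H^{-b})$ and $\Phi_\pm''(H)=O(H^{b-1})$. Differentiating
\eqref{H} thus gives
\[
 \partial_sH=1/J,\qquad\nabla H=-\nabla\gf_\pm/J=O(H^{-b}),\qquad
 D^2H=O(H^{-2b}).
\]
In particular, $1-m\cdot\nabla H=\Phi_\pm'(H)/J$.

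If $H(s,x)\ge h_0+1$, then $s-\gf_\pm(x-mh_0)\ge h_0^b/2$, so $H(s,\cdot)$ is
defined on the ball of radius $R$ about $x$. With $\rho:=H^{-2b}+H^{-b-1}$,
Taylor's formula gives
\begin{equation}\label{cons}
\begin{split}
 e^{-H(s,x)}\sum_yp(y)\,w\bigl(e^{H(s,x-y)}\bigr)
 &=H^{-b}\bigl(1-m\cdot\nabla H+O(\rho)\bigr)\\
 &=\bigl(1\mp K\rho+O(\rho)\bigr)\partial_sH.
\end{split}
\end{equation}
The range lies in $\{|x|\le CS\}$, and $e^H\ge T^{1/4}$. By Lemma \ref{Lpo},
therefore, $\gL\le e^H$ implies $w(Z)\le(1+O(e^{-H/3}))w(e^H)$, and likewise
with both inequalities reversed. This error is $O(\rho)$. Fix $K$ larger than
the resulting implicit constant. Then \eqref{ZL} and \eqref{cons} show that
$\log\gL$ can have a first contact neither with $H_+$ from below nor with $H_-$
from above at a point where $H\ge h_0+1$.

There is no other possible point of contact. Indeed,
$\gf_+\le(1-\eps)\gamma-2\eps a$. So by \eqref{f1}, if $\gL_s(x)>0$ then
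$s-\gf_+(x-mh_0)\ge\eps a$, whence $H_+$ is defined and exceeds $h_0+1$.
Similarly $\gf_-\ge(1+\eps)\gamma+\eps a$. So by \eqref{f2}, wherever $H_-$ is
defined we have $\gL_s(x)\ge c\eps a>e^{h_0+1}$. Each site enters the domain of
$H_-$ at a positive time, with $H_-=h_0$. Consequently $\log\gL\le H_+$ where
$\gL>0$, and $\log\gL\ge H_-$ where $H_-$ is defined.

It remains to evaluate $H=H_\pm(S,x)$. Since $\gf_\pm$ is Lipschitz, \eqref{H}
gives
\[
 \frac{H^{1+b}-T^{1+b}}{(1+b)a}+O\Bigl(\frac{|H-T|}a\Bigr)
 =-(1\mp\eps)\gamma_\eps(z)\pm3\eps+O(Ke_T)+o(1).
\]
The left side is $H-T$ times a factor that lies between two positive constants.
Taking $\eps=1/4$, we obtain \eqref{bar2}. If $|z|\le\log T$, then both barriers
are defined and $H-T=O(\log T)$. The left side is then $H-T+o(1)$, and
\eqref{bar1} follows.
\end{proof}

Suppose we know, for some continuous $G$, that
\begin{equation}\label{goal}
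 \log\gL_S(x)-T-G(z)\to0\qquad\text{uniformly for bounded }z.
\end{equation}
Then $\sum_x|e^{-T}\gL_S(x)-e^{G(z)}|=o(a^d)$ by \eqref{bar2}, and
\eqref{noise} allows us to replace $\gL_S$ by $Z_S$. Hence
$n_S\sim e^Ta^d\int e^G$ and $\log n_S=T+O(\log T)$. This gives \eqref{llt} with
$a_n=(\log n)^b$ and $f=e^G/\int e^G$.

\begin{proof}[Proof of Theorem \ref{Tlog}(iii)]
Here $e_T\to0$, so \eqref{bar1} gives \eqref{goal} with $G=-\gamma$.
\end{proof}

For $b=1/2$ we use the method of half-relaxed limits \cite{BS}. We need the
following case of the comparison principle \cite[Theorem 3.3]{CIL}: if an upper
semicontinuous subsolution of \eqref{HJ} is at most a lower semicontinuous
supersolution on the boundary of a ball, then the same holds in the ball. That
theorem applies because the operator
\[
 (z,r,\xi,X)\mapsto r-\tr(\Sigma X)-\xi\tp\Sigma\xi-z\cdot\xi
\]
has slope $1$ in $r$, is nonincreasing in $X$, and depends on $z$ only through
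the term $z\cdot\xi$.

\begin{proof}[Proof of Theorem \ref{Tlog}(ii)]
In this proof we define $t$ by $s=\frac23t^{3/2}$, and put
$g(t,x):=\log\gL_s(x)-t$ and $z(t,x):=(x-mt)/\sqrt t$. Let $G^*(z)$ and $G_*(z)$
be the upper and lower limits of $g(t,x)$ as $t\to\infty$ and $z(t,x)\to z$.
They are upper and lower semicontinuous, respectively. By \eqref{bar1}, both are
locally bounded and of the form $-\gamma(z)+o(|z|)$. For bounded $z(t,x)$,
\eqref{ZL} and Lemma \ref{Lpo} give
\begin{equation}\label{geq}
 1+\partial_tg(t,x)=\sum_yp(y)
 \exp\Bigl(\Bigl(1-\frac1{2t}\Bigr)g(t,x-y)-g(t,x)+O(t^{-2})\Bigr).
\end{equation}

Let $\psi$ be smooth, and suppose that $G^*-\psi$ has a strict maximum at $z_0$
on a closed ball about $z_0$. Choose times $T_j\to\infty$ along which $G^*(z_0)$
is attained. Maximize
\[
 g(t,x)-\psi(z(t,x))-\log^2(t/T_j)
\]
over $t\in[T_j/2,2T_j]$ and $x$ with $z(t,x)$ in the ball. The maximizers
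satisfy $t/T_j\to1$, $z(t,x)\to z_0$ and $g(t,x)\to G^*(z_0)$. Maximality in $t$
gives
\[
 \partial_tg\ge-\frac{m\cdot\nabla\psi}{\sqrt t}-\frac{z\cdot\nabla\psi}{2t}
 +o(1/t).
\]
Maximality in $x$ gives $g(t,x-y)-g(t,x)\le\psi(z-y/\sqrt t)-\psi(z)$. Inserting
this in \eqref{geq}, we get
\[
 \partial_tg\le-\frac{m\cdot\nabla\psi}{\sqrt t}
 +\frac{\tr(\Sigma D^2\psi)+\nabla\psi\tp\Sigma\nabla\psi-g}{2t}+o(1/t).
\]
Combine the two inequalities, multiply by $2t$ and let $j\to\infty$. This shows
that $G^*$ is a subsolution of \eqref{HJ}. The same argument with minima shows
that $G_*$ is a supersolution.

For $0<\eps<1$, the function $(1-\eps)G_*$ is also a supersolution, since the
only nonlinear term in \eqref{HJ} is a nonnegative quadratic form. On large
spheres, $G^*-(1-\eps)G_*=-\eps\gamma+o(|z|)$ is negative. By comparison,
$G^*\le(1-\eps)G_*$ everywhere. Letting $\eps\to0$ gives $G^*=G_*=:G$, which is
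thus a continuous solution satisfying \eqref{goal}. The same comparison applies
to any two solutions of the form $-\gamma+o(|z|)$. So $G$ is unique, and in
particular deterministic.
\end{proof}

\section{Proof of Theorem \ref{Tpow}(ii)}\label{Sloc}

Let $\alpha>1$ and let $p$ be symmetric. Without noise, \eqref{ZL} reads
$\partial_s\gL=P\gL^\alpha$. This is a lattice analogue of the equation
$\partial_su=\Delta u^\alpha+u^\alpha$, whose solutions are known to blow up on
a bounded set \cite{CPE}. Like that equation, it has a Lyapunov function.

We again use $t=\log L_s$ and write $u=u_t$. Put
\[
 A:=\sum_xu^\alpha,\qquad B:=\sum_xu^{\alpha+1},\qquad
 E:=\sum_xu^\alpha Pu^\alpha,\qquad J:=EB^{-2\alpha/(\alpha+1)}.
\]
Since $E\le\sum_xu^{2\alpha}$, we have $E\le B\le A\le1$ and $J\le1$. The range
has $O(t^d)$ points, so $B\ge t^{-C}$. By \eqref{noise},
\begin{equation}\label{wa}
 \|L_s^{-\alpha}w(Z_s)-u^\alpha\|_1=O(e^{-t/4}),
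\end{equation}
and \eqref{ode} becomes
\begin{equation}\label{odea}
 \partial_tu=A^{-1}Pu^\alpha-u+\epsilon_t,\qquad\|\epsilon_t\|_1\le e^{-t/5}.
\end{equation}

\smallskip\noindent\emph{Step 1: $J$ is bounded below.}
Let $\rho:=Pu^\alpha-(E/B)u$, so that $\sum_xu^\alpha\rho=0$. By the symmetry of
$P$ and \eqref{odea}, for large $t$,
\begin{equation}\label{lyap}
 \partial_tJ=2\alpha B^{-2\alpha/(\alpha+1)}\sum_xu^{\alpha-1}\rho\,\partial_tu
 \ge\sum_xu^{\alpha-1}\rho^2-e^{-t/6}.
\end{equation}
Let $u_{t-1}$ be maximal at $x$. As $\gL$ is nondecreasing, $u_r(x)\ge ct^{-d}$
for $r\in[t-1,t]$. By \eqref{odea}, $u_t(x+y)\ge ct^{-d\alpha}$ for $y\in\cN$.
Thus $J\ge E\ge t^{-C}$. Integrating \eqref{lyap} from a time $t_0$ with
$t_0^{-C}>6e^{-t_0/6}$, we conclude that
\begin{equation}\label{Jc}
 \inf_{t\ge t_0}J>0,\qquad
 \int_{t_0}^\infty\sum_xu^{\alpha-1}\rho^2\dd t<\infty.
\end{equation}

\smallskip\noindent\emph{Step 2: $A$ and $B$ are bounded below.}
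Let $Y_s:=\|\gL_s\|_{\alpha+1}=L_sB^{1/(\alpha+1)}$. By \eqref{ZL}, \eqref{wa}
and \eqref{Jc}, for $s$ close to $\zeta$,
\[
 \partial_sY_s=Y_s^{-\alpha}\sum_x\gL_s^\alpha P[w(Z_s)]
 =(J+o(1))Y_s^\alpha\ge cY_s^\alpha.
\]
Suppose that $r\ge1$ and $\|\gL_s\|_{r\alpha}=O(Y_s)$. Then
\[
 \|\partial_s\gL_s\|_r\le\|w(Z_s)\|_r
 \le\|\gL_s\|_{r\alpha}^\alpha+o(Y_s^\alpha)\le C\,\partial_sY_s,
\]
and integration gives $\|\gL_s\|_r=O(Y_s)$. The norms decrease with the
exponent. So we can pass from an exponent $r$ to $\max(r/\alpha,1)$, and
starting from $\alpha+1$ we reach $1$ in finitely many steps. Hence
$L_s=O(Y_s)$, and $A\ge B\ge c$.

\smallskip\noindent\emph{Step 3: proof of \eqref{loc1}.}
We have $u_{t'}\le e\,u_t$ for $t'\in[t-1,t]$. So \eqref{odea} and Step 2 give
\[
 u_t\le e^{-1}u_{t-1}+CPu_t^\alpha+Ce^{-t/5}.
\]
Raise this to a power $r\in(0,1)$ and sum over the range:
\[
 \sum_xu_t^r\le e^{-r}\sum_xu_{t-1}^r+C\sum_xu_t^{r\alpha}+o(1).
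\]
By induction, $\sum_xu_t^r$ is bounded for $r=\alpha^{-1},\alpha^{-2},\dots$,
and hence for all $r>0$. Now \eqref{loc1} follows from \eqref{back} and the
bound on the range.

\smallskip\noindent\emph{Step 4: proof of \eqref{loc2}.}
Since $\|\partial_tu\|_1\le2$ and $B\ge c$, the function $\rho(x)$ is Lipschitz
in $t$, uniformly in $x$. Suppose that $|\rho(x)|\ge\eps$ at some large time.
Then $|\rho(x)|\ge\eps/2$, with constant sign, on a time interval of length
$c\eps$. If the sign is negative, then $u(x)\ge\eps/2$ on the interval. If it is
positive, then $Pu^\alpha(x)\ge\eps/2$, and \eqref{odea} gives
$u(x)\ge c\eps^2$ on the second half of the interval. In both cases the interval
contributes at least a fixed positive amount, depending on $\eps$, to the
integral in \eqref{Jc}. Therefore $\|\rho\|_\infty\to0$.

By Step 3, $\sum_x|\rho|^{1/2}$ is bounded, so $\|\rho\|_1\to0$. Summing $\rho$
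over $x$ gives $A-E/B\to0$. Thus $\|A^{-1}Pu^\alpha-u\|_1\to0$, and
\eqref{loc2} follows from \eqref{back}.
\qed

\section{Some open problems}\label{Sopen}

\subsection{Convergence in the localised phase?}
Theorem \ref{Tpow}(ii) does not exclude that the heavy colours move slowly, or
that they form several distant groups.

\begin{problem}
For $\alpha>1$ and symmetric $p$, does $\tmu_n$ converge a.s.\ to a solution of
$u=p*u^\alpha/\|u^\alpha\|_1$? If $m\ne0$, when does the mass travel and when is
it pinned by the lattice?
\end{problem}

\subsection{Unbounded offsets?}
In the linear case a second moment is enough \cite{J}, whereas our barriers use
bounded offsets.

\begin{problem}
For given $\beta>-1/2$, which tail condition on $\eta$ is needed in Theorem
\ref{Tlog}(i)?
\end{problem}

\end{document}
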